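# Gorenstein monomial curves with arbitrarily many equations: a solution of Bresinsky's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresinsky's problem, dating from 1975, asks whether the number of minimal relations of a symmetric numerical semigroup is bounded in terms of its embedding dimension. We show that the answer is no in every embedding dimension $e\ge 8$, starting from an explicit family generated by eight cubic polynomials. We show that the answer is yes in the first open case $e=5$; in fact, the number of relations of any 5-generated numerical semigroup is bounded linearly in its type. Our construction also shows that almost symmetric semigroups have unbounded type in every embedding dimension $e\ge8$. Finally, we determine the maximal growth of the first Betti number in polynomial families, answering a question of Bogart, Goodrick and Woods.

## 1. Introduction

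Let $\Gamma\subseteq\mathbb N=\{0,1,2,\dots\}$ be a numerical semigroup with minimal generators $g_1,\dots,g_e$. The number $e$ is its *embedding dimension*, and the least generator is its *multiplicity*. Let $\rho(\Gamma)$ be the size of a minimal presentation of $\Gamma$. Over any field $K$, this is the first Betti number of $K[\Gamma]$, that is, the minimal number of generators of the ideal of the monomial curve $(\tau^{g_1},\dots,\tau^{g_e})$ in $\mathbb A^e$.

The *Frobenius number* $F$ is the largest integer not in $\Gamma$. An integer $x\notin\Gamma$ is *pseudo-Frobenius* if $x+\gamma\in\Gamma$ for all nonzero $\gamma\in\Gamma$. The number of such $x$ is the *type* $t(\Gamma)$, which is the last Betti number of $K[\Gamma]$.

The semigroup is *symmetric* if, for each $x\in\mathbb Z$, exactly one of $x$ and $F-x$ lies in $\Gamma$. Equivalently $t(\Gamma)=1$, or $K[\Gamma]$ is Gorenstein [10]. It is *almost symmetric* if $x$ and $F-x$ are pseudo-Frobenius whenever neither lies in $\Gamma$. Following [13], put
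$$
\begin{aligned}
\mathscr S(e)&=\sup\{\rho(\Gamma):\Gamma\text{ symmetric of embedding dimension }e\},\\
\mathscr A(e)&=\sup\{t(\Gamma):\Gamma\text{ almost symmetric of embedding dimension }e\}.
\end{aligned}
$$

### Previous results

Herzog [9] proved that $\rho\le3$ when $e=3$. For $e=4$, Bresinsky showed that $\rho$ is unbounded in general [2], but that $\mathscr S(4)=5$ [3].

**Bresinsky's problem** ([3]; [13, Problem 17]). *Is $\mathscr S(e)$ finite for every $e$?*

Moscariello and Sammartano call this "arguably the oldest open problem in the theory of numerical semigroups". The 2026 update of their survey [13] lists it as open for all $e\ge5$. The best partial results were the following.

- For symmetric semigroups with $e=5$, Bresinsky [4] proved $\rho\le13$ under the extra hypothesis that $g_i+g_j=g_h+g_l$ for four distinct indices.
- For arbitrary semigroups with $e=4$, Bresinsky [5] proved $\rho\le 9t+4$. Chomicz [7] recently obtained $t-11\le\rho\le4t+5$.

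The companion question is whether $\mathscr A(e)$ is always finite ([11]; [13, Problem 19]). Moscariello proved that $\mathscr A(4)=3$ [11] and $\mathscr A(5)\le473$ [12].

Bogart, Goodrick and Woods [1] showed that $\rho$ is eventually quasi-polynomial in $n$ when the generators are polynomials in $n$. They asked for the largest possible degree $g(d)$ of this quasi-polynomial when all generators have degree $d$, and proved $d/2\le g(d)\le d$ for even $d$.

### New results

Our main theorem answers Bresinsky's problem negatively.

**Theorem A.** *For integers $n\ge k\ge3$, the semigroup*
$$
\Gamma_{k,n}=\Big\langle\, 2n^k+\sum_{i=1}^k\varepsilon_i\,n^{k-i}(n+1)^{i-1}\ :\ \varepsilon\in\{0,1\}^k\Big\rangle
$$
*is a symmetric numerical semigroup of embedding dimension $2^k$, and $\rho(\Gamma_{k,n})\ge (n-1)^{k-2}$. Moreover, $\mathscr S(e)=\infty$ for every $e\ge8$.*

The first member of the eight-generated family is $\Gamma_{3,3}=\langle54,63,66,70,75,79,82,91\rangle$.

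In terms of the multiplicity $m=2n^k$, these semigroups have at least a constant times $m^{1-2/k}$ relations. The exponent can thus be arbitrarily close to $1$, while $\rho=o(m)$ for all semigroups of any fixed embedding dimension (Section 7).

Theorem A also answers two other questions negatively. Stamate asked whether the Betti numbers of almost symmetric or nearly Gorenstein semigroups are bounded in terms of $e$ ([17]; [13, Problem 22]). Problem 24 of [13] asks whether, in a family with fixed $e$, the Betti numbers $\beta_1,\dots,\beta_{e-1}$ must be all bounded or all unbounded.

**Theorem B.** *$\mathscr A(e)=\infty$ for every $e\ge8$.*

**Theorem C.** *Every numerical semigroup of embedding dimension $5$ satisfies*
$$\rho(\Gamma)\le 90\,t(\Gamma)+50 .$$
*In particular, $\mathscr S(5)\le140$.*

Together with [12], Theorem C also bounds $\rho$ for almost symmetric semigroups with $e=5$. We have not optimized the constants. The finiteness of $\mathscr S(e)$ and of $\mathscr A(e)$ is now decided for every $e$ except $6$ and $7$, which we leave open.

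**Theorem D.** *$g(d)=d-1$ for every $d\ge2$.*

### Two standard facts

For nonzero $z\in\Gamma$, let $\nabla_z$ be the graph whose vertices are the $i$ with $z-g_i\in\Gamma$ and whose edges are the pairs $\{i,j\}$ with $z-g_i-g_j\in\Gamma$. Thus $i$ and $j$ are adjacent exactly when some expression of $z$ as a sum of generators uses both $g_i$ and $g_j$. If $\kappa$ denotes the number of connected components, then
$$
\rho(\Gamma)=\sum_{0\ne z\in\Gamma}\big(\kappa(\nabla_z)-1\big), \tag{1}
$$
and only finitely many terms are nonzero; see [15] or [6].

Second, for every integer $x\notin\Gamma$ there is a pseudo-Frobenius number $f$ with $f-x\in\Gamma$. Indeed, one can take the largest element of $(x+\Gamma)\setminus\Gamma$.

## 2. A construction of symmetric semigroups

**Proposition 1.** *Let $H$ be a symmetric numerical semigroup with Frobenius number $f$. Let $m,w\in H$ be positive, and suppose that $2f+m=cw$ for an integer $c$. Put*
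$$
E_\ell=\{s\in H:\ \ell w-s\in H\},\qquad \Sigma=\bigcup_{\ell\ge0}(\ell m+E_\ell).
$$
*Then $\Sigma$ is a symmetric numerical semigroup with Frobenius number $F=f+(c+1)m$.*

*Proof.* We have $E_0=\{0\}$ and $E_\ell+E_{\ell'}\subseteq E_{\ell+\ell'}$, so $\Sigma$ is a submonoid of $\mathbb N$. Put $M=m+w$, and note that $F=cM-f$.

Since $E_\ell$ is empty for $\ell<0$, an integer $z$ lies in $\Sigma$ if and only if some $\ell\in\mathbb Z$ satisfies
$$
z-\ell m\in H\qquad\text{and}\qquad \ell M-z\in H. \tag{2}
$$
As $m$ and $M$ are positive elements of $H$, there are integers $\alpha,\beta$, depending on $z$, such that the first condition holds exactly for $\ell\le\alpha$ and the second exactly for $\ell\ge\beta$. So $z\notin\Sigma$ if and only if some integer $\ell$ satisfies $\alpha\le\ell<\beta$, that is,
$$
z-(\ell+1)m\notin H\qquad\text{and}\qquad \ell M-z\notin H .
$$
By the symmetry of $H$, these conditions say that $f+(\ell+1)m-z\in H$ and $f-\ell M+z\in H$. Using the two formulas for $F$, they become
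$$
(F-z)-(c-\ell)m\in H\qquad\text{and}\qquad (c-\ell)M-(F-z)\in H .
$$
This is (2) for $F-z$ and $c-\ell$. Hence $z\notin\Sigma$ if and only if $F-z\in\Sigma$. Since $0\in\Sigma\subseteq\mathbb N$, it follows that $F\notin\Sigma$ and that every larger integer lies in $\Sigma$. ∎

In general $\Sigma$ has many generators. We next choose $H$ and $w$ so that the generators can be controlled.

## 3. Geometric sequences

Fix $k\ge3$ and coprime integers $2\le a<b$. Put
$$
d_i=a^{k-i}b^{i-1},\qquad H=\langle d_1,\dots,d_k\rangle,\qquad w=d_1+\dots+d_k .
$$
Define $\pi:\mathbb Z^k\to\mathbb Z$ by $\pi(p)=\sum p_id_i$. It is surjective because $\gcd(d_1,d_k)=1$. A *factorization* of $s\in H$ is a vector $p\in\mathbb N^k$ with $\pi(p)=s$.

The vectors $v_i=b\,\mathbf e_i-a\,\mathbf e_{i+1}$, for $1\le i<k$, lie in $\ker\pi$. A *move* replaces $p\in\mathbb N^k$ by $p-v_i$, which requires $p_i\ge b$, or by $p+v_i$, which requires $p_{i+1}\ge a$.

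For $\ell\ge0$, let $E_\ell$ be as in Proposition 1, and let
$$
B_\ell=\pi\big(\{0,1,\dots,\ell\}^k\big).
$$

Parts (a)–(c) of the next lemma are standard; see [14] for the Frobenius number. Part (d) is the key point.

**Lemma 2.**

(a) *The vectors $v_1,\dots,v_{k-1}$ form a basis of $\ker\pi$.*

(b) *$H$ is symmetric, with Frobenius number $f=(a-1)w-a^k$.*

(c) *Any two factorizations of an element of $H$ are connected by moves.*

(d) *$E_\ell=B_\ell$ whenever $0\le\ell\le a-1$ or $\ell\ge b-1$.*

*Proof.* (a) The $v_i$ are linearly independent. Suppose $\pi(x)=0$. Since $b$ divides $d_2,\dots,d_k$ and is coprime to $d_1$, it divides $x_1$. After subtracting a multiple of $v_1$, we may assume $x_1=0$. Now $(d_2,\dots,d_k)/b$ is the analogous sequence of length $k-1$, and we conclude by induction on the length.

(b) By adding multiples of $v_{k-1},\dots,v_1$, in that order, we can write any integer $s$ as $\pi(p)$ with $p_1\in\mathbb Z$ and $0\le p_i\le a-1$ for $i\ge2$. This normal form is unique, because by (a) the last nonzero coordinate of a nonzero vector of $\ker\pi$ has index at least $2$ and is divisible by $a$.

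The reduction takes nonnegative vectors to nonnegative vectors. Hence $s\in H$ if and only if its normal form has $p_1\ge0$. Now $f=\pi(-1,a-1,\dots,a-1)$, so the normal form of $f-s$ is
$$(-1-p_1,\ a-1-p_2,\ \dots,\ a-1-p_k).$$
Thus exactly one of $s$ and $f-s$ lies in $H$.

For (c) and (d), let $x=\sum c_iv_i$ be nonzero, and put $\|x\|=\sum|c_i|$. Its coordinates are $x_i=bc_i-ac_{i-1}$, where $c_0=c_k=0$. Considering the first positive $c_i$, or the last negative one, gives:

$(\ast)$ *There is an $i$ with $c_i>0$ and $x_i\ge b$, or there is an $i$ with $c_i<0$ and $x_{i+1}\ge a$.*

(c) Let $p\neq p'$ be factorizations of the same element, and apply $(\ast)$ to $x=p-p'$. Since $p\ge x$ coordinatewise, some move applied to $p$ decreases $\|p-p'\|$. Repeat.

(d) The inclusion $B_\ell\subseteq E_\ell$ is clear. Let $s\in E_\ell$. Choose factorizations $p$ of $s$ and $q$ of $\ell w-s$ that minimize $\|x\|$, where
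$$x=p+q-(\ell,\dots,\ell)\in\ker\pi.$$
It suffices to prove $x=0$, since then $0\le p_i\le\ell$ for all $i$.

If $\ell\le a-1$, no move applies to $(\ell,\dots,\ell)$, so $x=0$ by (c).

Suppose $\ell\ge b-1$ and $x\ne0$. In the first case of $(\ast)$ we have $p_i+q_i\ge2b-1$. Then one of $p_i,q_i$ is at least $b$, and we can subtract $v_i$ from $p$ or from $q$. In the second case $p_{i+1}+q_{i+1}\ge2a-1$, and we can add $v_i$ to $p$ or to $q$. Either move decreases $\|x\|$, a contradiction. ∎

Now let $r\ge0$ be an integer and put
$$
m=2a^k+rw,\qquad \Gamma=\big\langle\, m+\pi(\varepsilon):\ \varepsilon\in\{0,1\}^k\big\rangle .
$$
Then $m=2ad_1+rw\in H$ and $2f+m=(2a-2+r)w$. Proposition 1 therefore gives a symmetric semigroup $\Sigma$ with Frobenius number
$$
F=f+(2a-1+r)m. \tag{3}
$$
The sums of $\ell$ vectors from $\{0,1\}^k$ are exactly the vectors in $\{0,\dots,\ell\}^k$. Hence
$$
\Gamma=\bigcup_{\ell\ge0}(\ell m+B_\ell)\ \subseteq\ \bigcup_{\ell\ge0}(\ell m+E_\ell)=\Sigma. \tag{4}
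$$

No move applies to a vector in $\{0,1\}^k$, so the $2^k$ listed generators of $\Gamma$ are distinct. If $w<m$, they all lie in $[m,2m)$, so they are minimal generators of both $\Gamma$ and $\Sigma$.

## 4. Proof of Theorem A

Take $a=n$, $b=n+1$ and $r=0$, so that $m=2n^k$ and $\Gamma=\Gamma_{k,n}$.

**Symmetry and embedding dimension.** Lemma 2(d) now covers every $\ell\ge0$. By (4), $\Gamma=\Sigma$, so $\Gamma$ is a symmetric numerical semigroup. Since $n\ge k$, we have $(n+1)^k<3n^k$. Therefore $w=(n+1)^k-n^k<m$, and the embedding dimension is $2^k$.

**Relations.** For $j=(j_3,\dots,j_k)\in\{1,\dots,n-1\}^{k-2}$, put
$$
p=(n+1,0,j_3,\dots,j_k),\qquad p'=(0,n,j_3,\dots,j_k),
$$
$$
s=\pi(p)=\pi(p'),\qquad z=(n+1)m+s .
$$
The only move available at $p$ leads to $p'$, and the only move available at $p'$ leads to $p$. By Lemma 2(c), these are the only factorizations of $s$. In particular, different $j$ give different $z$.

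We claim that every expression of $z$ as a sum of generators of $\Gamma$ has exactly $n+1$ terms. If there is an expression with $\ell$ terms, then (2) holds for $\ell$. By the monotonicity of the two conditions in (2), it suffices to show that the first fails at $\ell=n+2$ and the second fails at $\ell=n$.

- We have $z-(n+2)m=s-2nd_1$. If this were in $H$, then $s$ would have a factorization with first coordinate at least $2n>n+1$. There is none.
- Using $s=\pi(p')$, we have
$$n(m+w)-z=nw-m-s=\pi(0,0,n-j_3,\dots,n-j_k)-nd_1 .$$
If this were in $H$, then $\pi(0,0,n-j_3,\dots,n-j_k)$ would have a second factorization. But no move applies to a vector whose entries are all less than $n$.

This proves the claim.

So in any expression $z=\sum_\nu\big(m+\pi(\varepsilon^\nu)\big)$ there are $n+1$ vectors $\varepsilon^\nu\in\{0,1\}^k$, and their sum is $p$ or $p'$. If the sum is $p$, they all have first coordinate $1$. If it is $p'$, they all have first coordinate $0$. Both cases occur, because $p,p'\in\{0,\dots,n+1\}^k$.

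Thus $\nabla_z$ has vertices with $\varepsilon_1=1$ and vertices with $\varepsilon_1=0$, and no edge joins the two kinds. So $\nabla_z$ is disconnected, and (1) gives $\rho(\Gamma_{k,n})\ge(n-1)^{k-2}$. Taking $k=3$ proves $\mathscr S(8)=\infty$.

**Larger embedding dimensions.** We use the usual gluing construction. Let $S$ be symmetric, with embedding dimension $e$ and Frobenius number $F$. Choose an odd $y\in S$ larger than all minimal generators of $S$ and all $z$ for which $\nabla_z$ is disconnected. Write $2S=\{2s:s\in S\}$ and put
$$S'=2S+\mathbb Ny=2S\cup(y+2S).$$
For each $x\in\mathbb Z$, exactly one of $2x$ and $y+2(F-x)$ lies in $S'$. So $S'$ is symmetric, with Frobenius number $2F+y$.

If $z<y$, an expression of $2z$ in $S'$ uses $y$ an even number of times, hence not at all. It follows that $y$ and the doubles of the minimal generators of $S$ minimally generate $S'$. It also follows that, for $z<y$, the graph of $2z$ in $S'$ is the graph of $z$ in $S$. Thus $S'$ has embedding dimension $e+1$ and $\rho(S')\ge\rho(S)$. Hence $\mathscr S(e+1)\ge\mathscr S(e)$. ∎

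## 5. Proof of Theorem B

Almost symmetric semigroups can be obtained by deleting generators from symmetric ones, an idea developed by Rosales and García-Sánchez [16]. We need the following case.

**Lemma 3.** *Let $\Sigma$ be symmetric with Frobenius number $F$. Let $Y$ be a set of minimal generators of $\Sigma$ such that $y+y'<F$ for all $y,y'\in Y$. Then $S=\Sigma\setminus Y$ is almost symmetric, and $t(S)\ge2|Y|+1$.*

*Proof.* The set $S$ is a numerical semigroup with Frobenius number $F$. Let $y\in Y$ and $0\ne s\in S$.

The element $y+s$ of $\Sigma$ is not a minimal generator, so it lies in $S$.

Next, $y-s\notin\Sigma$, because $y$ is a minimal generator and $s\notin\{0,y\}$. By symmetry, $F-y+s\in\Sigma$. This number exceeds every element of $Y$, so it lies in $S$.

Hence the disjoint sets $Y$, $F-Y$ and $\{F\}$ consist of pseudo-Frobenius numbers of $S$. If neither $x$ nor $F-x$ lies in $S$, then the one that lies in $\Sigma$ belongs to $Y$, so both are pseudo-Frobenius. ∎

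In Section 3, take $k=3$, $a\ge3$ odd, $b=a+2$ and $r=a$. Then $m>aw$. So the set $\ell m+E_\ell$ lies in $[\ell m,(\ell+1)m)$ for $\ell\le a$, and in $[(a+1)m,\infty)$ for $\ell>a$. In particular, $am+E_a$ is disjoint from all the other sets $\ell m+E_\ell$.

Lemma 2(d) covers every $\ell\ne a$. Therefore
$$
X:=\Sigma\setminus\Gamma=am+(E_a\setminus B_a).
$$

*Every $x\in X$ is a minimal generator of $\Sigma$.* Otherwise $x=u+u'$ with $u\in\ell m+E_\ell$, $u'\in\ell'm+E_{\ell'}$ and $\ell,\ell'\ge1$. Disjointness forces $\ell+\ell'=a$. Then $\ell,\ell'<a$, so $u,u'\in\Gamma$, and hence $x\in\Gamma$. This is a contradiction.

*For $x,x'\in X$ we have $x+x'<F$.* Indeed, by (3),
$$x+x'<2(a+1)m\le(3a-1)m<F.$$

*We have $|X|\ge a$.* For $0\le j\le a-1$, let $s=\pi(a+1,0,j)$. Then
$$
aw-s=\pi(-1,a,a-j)=\pi(a+1,0,a-j)\in H,
$$
so $s\in E_a$. No move applies to $(a+1,0,j)$, so it is the only factorization of $s$. Hence $s\notin B_a$.

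Now fix $e\ge8$ and take any odd $a\ge e$. Choose $Y\subseteq X$ with $|X\setminus Y|=e-8$. The semigroup $\Sigma\setminus Y=\Gamma\cup(X\setminus Y)$ is generated by the eight generators of $\Gamma$ together with $X\setminus Y$. These are all minimal generators of $\Sigma$, so the embedding dimension is $e$. By Lemma 3, this semigroup is almost symmetric of type at least $2(a-e+8)+1$. Letting $a\to\infty$ proves the theorem. ∎

## 6. Proof of Theorem C

Let $\Gamma$ have minimal generators $g_1,\dots,g_5$, in any order, and type $t$.

**Proposition 4.** *Let $Z$ be the set of $z\in\Gamma$ such that $\{1,2\}$ is a connected component of $\nabla_z$, and $3$ and $4$ are vertices of $\nabla_z$. Then $|Z|\le6t+3$.*

*Proof.* The set $Z$ is finite by (1), and we may assume it is nonempty. Every $z\in Z$ satisfies
$$
z-g_i-g_j\notin\Gamma\qquad(i\in\{1,2\},\ j\in\{3,4,5\}). \tag{5}
$$
Since $z'-g_3\in\Gamma$ for $z'\in Z$, it follows that
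$$
z-z'-g_i\notin\Gamma\qquad(z,z'\in Z,\ i\in\{1,2\}). \tag{6}
$$

Each $z\in Z$ can be written as $xg_1+yg_2$ with $x,y\ge1$; fix one such expression. By (6), the pairs $(x,y)$ are pairwise incomparable. So we may write $Z=\{z_0,\dots,z_N\}$ with
$$
z_l=x_lg_1+y_lg_2,\qquad 1\le x_0<\dots<x_N,\qquad y_0>\dots>y_N\ge1 .
$$

**Step 1: two pseudo-Frobenius numbers for each index.** Let $1\le l\le N$. By (5), there are a pseudo-Frobenius number $f_l$ and a vector $u\in\mathbb N^5$ with
$$f_l=z_l-g_1-g_3+\sum_i u_ig_i .$$
Since $z_l-g_3$ and $z_l-g_1$ lie in $\Gamma$ and $f_l$ does not, we have $u_1=u_3=0$. Also $y_l+u_2<y_{l-1}$. Otherwise, as $x_l-1\ge x_{l-1}$, we would get $f_l\in z_{l-1}-g_3+\Gamma\subseteq\Gamma$.

The same argument applies with $3$ and $4$ exchanged. We obtain pseudo-Frobenius numbers
$$
\begin{aligned}
f_l&=(x_l-1)g_1+Y_l\,g_2-g_3+q_l\,g_4+s_l\,g_5,\\
f'_l&=(x_l-1)g_1+Y'_l\,g_2+q'_l\,g_3-g_4+s'_l\,g_5,
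\end{aligned}
\tag{7}
$$
where $q_l,q_l',s_l,s_l'\in\mathbb N$, and both $Y_l$ and $Y_l'$ lie in $[y_l,y_{l-1})$. These expressions are rows of row-factorization matrices in the sense of [11].

From now on, indices range over $\{1,\dots,N\}$. Steps 2 and 3 remain valid when primed and unprimed letters are exchanged.

**Step 2: if $h\ne l$ and $f_h=f_l$, then $(q_l-q_h)(s_l-s_h)<0$.**

Say $h<l$. Subtracting the two expressions gives
$$
(x_l-x_h)g_1+(q_l-q_h)g_4+(s_l-s_h)g_5=(Y_h-Y_l)g_2, \tag{8}
$$
where $0<x_l-x_h<x_l$ and $0<Y_h-Y_l<y_{h-1}$. We exclude three possibilities for the differences $q_l-q_h$ and $s_l-s_h$.

- Both are zero. Then $z_l-z_h$ is a nonzero multiple of $g_2$, contrary to (6).
- Both are nonnegative, and one is positive. Substitute (8) for $(Y_h-Y_l)g_2$ in $z_{h-1}=x_{h-1}g_1+y_{h-1}g_2$. The resulting expression uses $g_1$ and one of $g_4,g_5$, contrary to (5).
- Both are nonpositive, and one is negative. Solve (8) for $(x_l-x_h)g_1$ and substitute in $z_l=x_lg_1+y_lg_2$. This contradicts (5) in the same way.

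**Step 3: if $l$ lies strictly between $h$ and $j$, and $f'_j=f'_l$ and $s'_j<s'_l$, then $s_h<s'_l$.**

By Step 2, $q'_j>q'_l$. Expanding $f_h=f_h+f'_j-f'_l$ by (7) gives
$$
\begin{aligned}
f_h={}&(x_h+x_j-x_l-1)g_1+(Y_h+Y'_j-Y'_l)g_2\\
&+(q'_j-q'_l-1)g_3+q_hg_4+(s_h+s'_j-s'_l)g_5 .
\end{aligned}
$$
One of $h,j$ exceeds $l$, so the coefficient of $g_1$ is nonnegative. The other is less than $l$, so $Y_h+Y'_j\ge y_{l-1}>Y'_l$. The coefficients of $g_3$ and $g_4$ are also nonnegative. Since $f_h\notin\Gamma$, the coefficient of $g_5$ must be negative. Hence $s_h<s'_l$.

**Step 4: counting.** Define
$$
\begin{aligned}
A&=\{l:\ f_j=f_l\text{ and }s_j<s_l\text{ for some }j\},\\
A'&=\{l:\ f'_j=f'_l\text{ and }s'_j<s'_l\text{ for some }j\}.
\end{aligned}
$$
By Step 2, indices with the same $f_l$ have distinct $s_l$. So $A$ omits at most $t$ indices, and likewise for $A'$. Hence $|A\cap A'|\ge N-2t$.

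Step 3 shows that each $l\in A'$ satisfies
$$
s'_l>s_h\ \text{ for all }h>l,\qquad\text{or}\qquad s'_l>s_h\ \text{ for all }h<l. \tag{9}
$$

Suppose that $|A\cap A'|\ge4t+3$. Choose $c\in A\cap A'$ with at least $2t+1$ elements of $A\cap A'$ on each side of it. The statement of Step 3 is unchanged when the order of the indices is reversed. So by (9) we may assume that $s'_c>s_h$ for all $h>c$.

By the pigeonhole principle, there are $i,j,l\in A\cap A'$ with $c<i<j<l$ and $f_i=f_j=f_l$.

No index $h>i$ has both $f_h=f_i$ and $s_h<s_i$. Indeed, $i$ would lie between $c$ and $h$, and Step 3 with primes exchanged would give $s'_c<s_i$. This has two consequences.

- We have $s_i\le s_l$.
- Since $i\in A$, some $h<i$ has $f_h=f_i$ and $s_h<s_i$. Then $i$ lies between $h$ and $j$, so Step 3 with primes exchanged gives $s'_j<s_i$.

Thus $s'_j<s_i\le s_l$ with $i<j<l$. This contradicts (9) for $j\in A'$.

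Therefore $N-2t\le4t+2$, and $|Z|=N+1\le6t+3$. ∎

*Proof of Theorem C.* A graph on at most five vertices has at most two components with more than one vertex. Call $z$ *special* if $\nabla_z$ has two such components. For every disconnected $\nabla_z$, the number $\kappa(\nabla_z)-1$ is at most the number of isolated vertices, plus $1$ if $z$ is special.

Each $i$ is an isolated vertex of at most one disconnected $\nabla_z$. Indeed, such a $z$ is both a multiple of $g_i$ and a sum of the other generators. If $z'<z$ were two such elements, then $z=(z-z')+z'$ would give an edge of $\nabla_z$ at $i$. So isolated vertices contribute at most $5$ to the bound on (1).

There are $30$ ordered pairs $(C,C')$ of disjoint two-element subsets of $\{1,\dots,5\}$. For each pair, Proposition 4 shows that at most $6t+3$ elements $z$ have $C$ as a component of $\nabla_z$ and both elements of $C'$ as vertices.

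A special $z$ is counted twice in this way if its two large components have sizes $(2,2)$, and three times if they have sizes $(2,3)$. So there are at most $15(6t+3)$ special elements. By (1),
$$
\rho(\Gamma)\le5+15(6t+3)=90t+50. \qquad\blacksquare
$$

## 7. Proof of Theorem D

**Upper bound.** A numerical semigroup of multiplicity $m$ and embedding dimension $c+1\ge2$ satisfies
$$
\rho(\Gamma)=O_c\big(m^{1-1/c}\big). \tag{10}
$$
This follows from the bounds of Elias, Robbiano and Valla [8]. We include a short direct argument.

Since $\tau^m$ is a nonzerodivisor, the quotient $K[\Gamma]/(\tau^m)$ has the form $K[x_1,\dots,x_c]/J$, where $J$ has colength $m$ and needs $\rho(\Gamma)$ generators. A monomial initial ideal $I$ of $J$ also has colength $m$, and it has at least $\rho(\Gamma)$ minimal generators.

For each $i$, a minimal generator of $I$ is determined by its exponents in the variables other than $x_i$. Put $r=\lceil m^{1/c}\rceil$. At most $r^{c-1}$ minimal generators have all exponents less than $r$.

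If a minimal generator has $x_i$-exponent at least $r$, then lowering that exponent to $0,\dots,r-1$ gives $r$ monomials outside $I$. For fixed $i$, different generators give disjoint sets of monomials, so there are at most $m/r$ such generators. Thus $\rho(\Gamma)\le r^{c-1}+cm/r$, which proves (10).

In a family generated by finitely many polynomials of degree $d$, the embedding dimension is bounded and $m=O(n^d)$. This remains true after dividing the generators by their greatest common divisor. By (10), $\rho=o(n^d)$, so $g(d)\le d-1$.

**Lower bound.** For $n\ge2$, put $w=1+n+\dots+n^{d-1}$ and $m=nw+1$, and let
$$
S_n=\Big\langle\, m+\sum_{i=1}^d\varepsilon_in^{i-1}:\ \varepsilon\in\{0,1\}^d\Big\rangle .
$$
The generators are polynomials of degree $d$. They are distinct, lie in $[m,2m)$, and include $m$ and $m+1$. So they minimally generate a numerical semigroup.

Let $1\le j<n^{d-1}$ and $z=nm+nj$. Since
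$$(n-1)(m+w)<z<(n+1)m,$$
every expression of $z$ has exactly $n$ terms. Reducing $z-nm$ modulo $n$ shows that the number of terms with $\varepsilon_1=1$ is $0$ or $n$. Both cases occur: use the base-$n$ digits of $j$ and of $j-1$, respectively, as the sums of the other coordinates.

As in Section 4, $\nabla_z$ is disconnected. Hence $\rho(S_n)\ge n^{d-1}-1$, and $g(d)\ge d-1$. ∎

## References

[1] T. Bogart, J. Goodrick, K. Woods, *Periodic behavior in families of numerical and affine semigroups via parametric Presburger arithmetic*, arXiv preprint, November 2019.

[2] H. Bresinsky, *On prime ideals with generic zero $x_i=t^{n_i}$*, Proc. Amer. Math. Soc. 47 (1975).

[3] H. Bresinsky, *Symmetric semigroups of integers generated by 4 elements*, Manuscripta Math. 17 (1975).

[4] H. Bresinsky, *Monomial Gorenstein ideals*, Manuscripta Math. 29 (1979).

[5] H. Bresinsky, *Binomial generating sets for monomial curves, with applications in $\mathbb A^4$*, Rend. Sem. Mat. Univ. Politec. Torino 46 (1988).

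[6] W. Bruns, J. Herzog, *Semigroup rings and simplicial complexes*, J. Pure Appl. Algebra 122 (1997).

[7] K. Chomicz, *The type and cardinality of minimal presentations of numerical semigroups with embedding dimension four*, arXiv:2609.04000.

[8] J. Elias, L. Robbiano, G. Valla, *Number of generators of ideals*, Nagoya Math. J. 123 (1991).

[9] J. Herzog, *Generators and relations of abelian semigroups and semigroup rings*, Manuscripta Math. 3 (1970).

[10] E. Kunz, *The value-semigroup of a one-dimensional Gorenstein ring*, Proc. Amer. Math. Soc. 25 (1970).

[11] A. Moscariello, *On the type of an almost Gorenstein monomial curve*, J. Algebra 456 (2016).

[12] A. Moscariello, *On the boundedness of the type of an almost Gorenstein monomial curve in $\mathbb A^5$*, arXiv:2208.14100.

[13] A. Moscariello, A. Sammartano, *Open problems on relations of numerical semigroups*, arXiv:2406.00790 (updated 2026).

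[14] D. C. Ong, V. Ponomarenko, *The Frobenius number of geometric sequences*, Integers 8 (2008).

[15] J. C. Rosales, P. A. García-Sánchez, *Numerical Semigroups*, Springer, 2009.

[16] J. C. Rosales, P. A. García-Sánchez, *Constructing almost symmetric numerical semigroups from irreducible numerical semigroups*, Comm. Algebra 42 (2014).

[17] D. I. Stamate, *Betti numbers for numerical semigroup rings*, arXiv:1801.00153.
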